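\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\dx}{\,{\rm d}}
\newcommand{\ci}{\operatorname{ci}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\FF}{{\mathcal F}}

\begin{document}

\title[Embeddings of $C(K)$ spaces and their balls]{On embeddings of Banach spaces\\ of continuous functions\\ and of their unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ and $L$ be compact spaces. We show that if the unit ball of $C(K)$ is homeomorphic to a subset of $C(L)$, both taken with the weak topology, then every closed subspace of $K$ has a $\pi$-base of sets whose closures are continuous images of closed subspaces of $L$. Plebanek obtained this for $K$ itself from a linear isomorphism of $C(K)$ onto $C(L)$. When $C(K)$ embeds linearly into $C(L)$ with distortion at most $D$, such sets exhaust $K$ in $\lfloor D\rfloor$ steps, and this number is optimal for every $D$.
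\end{abstract}

\maketitle

\section{Introduction}

For a compact space $L$, let $\ci(L)$ be the class of continuous images of closed subspaces of $L$. Holszty\'nski \cite{Ho66} proved that a compact space $K$ belongs to $\ci(L)$ whenever $C(K)$ is linearly isometric to a subspace of $C(L)$. Following the work of Amir \cite{Am65} and Cambern \cite{Ca67} on the Banach--Stone theorem, Jarosz \cite{Ja84} extended this to embeddings $T$ whose distortion $\|T\|\|T^{-1}\|$ is less than $2$.

For large distortion the conclusion survives only locally. Plebanek \cite[Theorem 6.1]{Pl15} showed that if $C(K)$ and $C(L)$ are isomorphic then $K$ has a $\pi$-base of sets with closures in $\ci(L)$. In \cite[Theorem 4.4]{Pl13} he treated positive embeddings: if the distortion is less than $2^p$ then $K$ splits into $p$ layers, each of which is locally in $\ci(L)$.

These arguments rest on the adjoint operator. Results without linearity are known for the pointwise topology. By a theorem of Okunev \cite{Ok02}, if $C_p(K)$ is an open image of a subspace of $C_p(L)$ then $K$ is a countable union of images of closed subsets of finite powers of $L$ under upper semicontinuous finite-valued maps; see also Okunev \cite{Ok11} and Krupski \cite{Kr13}. Krupski and Marciszewski \cite{KM17} and Kania and K\c{a}kol \cite{KK26} used this method to compare the pointwise topology with the weak one. This suggests the following question.

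\begin{problem}\label{in:1}
Does Plebanek's theorem remain true if $C(K)$ is merely homeomorphic to a subset of $C(L)$ in the weak topologies?
\end{problem}

We show that it does, and that it is enough to embed the unit ball. Our main result, Theorem \ref{re:1}, states that if the ball of $C(K)$ is homeomorphic to a subset of $C(L)$, each carrying the weak or the pointwise topology, then \emph{every closed subspace} of $K$ has a $\pi$-base of sets with closures in $\ci(L)$. Neither powers of $L$ nor set-valued maps appear in the conclusion. It follows, for instance, that $C(L)$ contains $C([0,1]^\kappa)$ isometrically as soon as it contains a weakly homeomorphic copy of its ball.

Section 2 fixes the notation. In section 3 we introduce families of positive measures which replace the adjoint operator, and in section 4 we extract continuous maps from them. Sections 5 and 6 concern the number of layers in the linear case. We prove that distortion less than $n+1$ gives at most $n$ layers; for $n=1$ we recover Jarosz's theorem. We then construct an embedding of distortion $n$, and a surjective isomorphism of distortion less than $n+1$, for which $n$ layers are needed. This is Theorem \ref{re:2}. Both theorems and some consequences are collected in section 7.

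\section{Preliminaries}

Compact spaces are Hausdorff, $K$ and $L$ are nonempty compact spaces, and the scalars are real. We write $M(K)=C(K)^*$ for the space of signed Radon measures, $M_1(K)$ for its unit ball and $M^+(K)$ for its positive cone. Sets of measures carry the weak$^*$ topology, and $\nu(f)$ stands for $\int f\dx\nu$. The closed unit ball of $C(K)$ is denoted by $B$, and $B^+=\{f\in B:f\ge 0\}$.

We use two standard facts on a nonnegative Radon measure. It can be lifted along any continuous surjection between compact spaces. Its integral commutes with the supremum of any upward directed family of nonnegative lower semicontinuous (lsc) functions.

\begin{lemma}\label{pr:1}
Let $U$ be an open subset of $K$.
\begin{itemize}
\item[(i)] If $\vf\ge 0$ is a bounded lsc function on $K$ then $\nu\mapsto|\nu|(\vf)$ is lsc on $M(K)$.
\item[(ii)] The function $(x,\nu)\mapsto|\nu|(U\sm\{x\})$ is lsc on $K\times M(K)$.
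\item[(iii)] Let $Y$ be compact, let $Y\ni y\mapsto\nu_y\in M(K)$ be bounded and continuous, and let $m\in M^+(Y)$. Then the formula $\lambda(f)=\int|\nu_y|(f)\dx m$, $f\in C(K)$, defines $\lambda\in M^+(K)$, and $\lambda(U)=\int|\nu_y|(U)\dx m$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $|\nu|(\vf)=\sup\{\nu(f):f\in C(K),\ |f|\le\vf\}$. If $|\nu|(U\sm\{x\})>t$ then there is an open $W$ with $\ol W\sub U\sm\{x\}$ and $|\nu|(W)>t$. Both conditions persist near $(x,\nu)$, which gives (ii). For (iii) use the Riesz theorem and take the supremum over those $f\in B^+$ which vanish outside $U$.
\end{proof}

All our continuous surjections come from the next remark.

\begin{lemma}\label{pr:2}
Let $R\sub K\times L$ be closed, and suppose that for each $y\in L$ there is at most one $x$ with $(x,y)\in R$. Then the projection of $R$ to $K$ belongs to $\ci(L)$.
\end{lemma}

\begin{proof}
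The other projection maps $R$ homeomorphically onto a closed subset of $L$.
\end{proof}

For a compact space $H$, let $H^{[1]}$ be the closed set of those points which have no closed neighbourhood in $H$ belonging to $\ci(L)$. Put $H^{[0]}=H$ and $H^{[k+1]}=(H^{[k]})^{[1]}$. The layers mentioned in the introduction are the sets $K^{[k]}\sm K^{[k+1]}$; such chains, and the symbol $\ci(L)$, come from \cite{Pl13}. The class $\ci(L)$ is hereditary for closed subspaces, so $H_1\sub H_2$ implies $H_1^{[1]}\sub H_2^{[1]}$.

\section{Weak embeddings}

By a \emph{weak embedding} we mean a homeomorphism $\Psi$ of $B$ onto a subset of $C(L)$, where each of $B$ and $C(L)$ is given either the weak or the pointwise topology. The restriction to $B$ of an isomorphic embedding is an example. In this section and the next we assume that a weak embedding exists.

\begin{lemma}\label{we:1}
There is a map $\Phi:B^+\to C(L)$ such that $\Phi 0=0$, $0\le\Phi f\le 1$ for all $f$, and
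\begin{itemize}
\item[(i)] for every $y\in L$ the function $f\mapsto\Phi f(y)$ is weakly continuous on $B^+$;
\item[(ii)] for every $x\in K$ there are $\delta>0$ and a probability $\mu\in M(L)$ such that $\mu(\Phi f)\ge\delta$ whenever $f\in B^+$ and $f(x)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation, $\Psi 0=0$. If $C(L)$ has the weak topology then $\Psi$ is bounded on $rB$ for some $r\in(0,1]$, since it takes norm null sequences to weakly null, hence bounded, sequences. In this case we multiply $\Psi$ by a positive constant so that $\|\Psi g\|\le 1$ for $g\in rB$. If $C(L)$ has the pointwise topology, let $r=1$. Define
\[\Phi f=\min(|\Psi(rf)|,1).\]
Only (ii) needs an argument. As $\Psi^{-1}$ is continuous at $0$, there are $\eta\in(0,1)$ and norm-one measures $\mu_1,\dots,\mu_k$ on $L$ (Dirac measures in the pointwise case) such that, for $g\in B$,
\[\max_{j\le k}|\mu_j(\Psi g)|<\eta\quad\mbox{implies}\quad|g(x)|<r.\]
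If $f(x)=1$, we take $g=rf$ and find that in either case $|\mu_j|(\Phi f)\ge\eta$ for some $j$. Put $\mu=\frac1k\sum_j|\mu_j|$ and $\delta=\eta/k$.
\end{proof}

We fix such a map $\Phi$. Given $g\in B^+$, $y\in L$ and $\eps>0$, call $\nu\in M^+(K)$ an \emph{$\eps$-control of $y$ at $g$} if
\begin{equation}\label{control}
|\Phi f(y)-\Phi g(y)|\le\eps+\nu(|f-g|)\quad\mbox{for all } f\in B^+.
\end{equation}
Let $\Gamma(g,\eps,n)$ be the set of all pairs $(y,\nu)$ such that $\nu$ is an $\eps$-control of $y$ at $g$ and $\|\nu\|\le n$. These sets play the role of Okunev's closed relations between points and finite sets \cite{Ok02,Ok11}.

\begin{lemma}\label{we:2}
Each $\Gamma(g,\eps,n)$ is compact. For fixed $g$ and $\eps$, the projections of these sets to $L$ increase with $n$ and cover $L$.
\end{lemma}

\begin{proof}
For each $f$, inequality \eqref{control} is a closed condition on $(y,\nu)$, which gives compactness. Let $y\in L$. By Lemma \ref{we:1}(i) there are $\nu_1,\dots,\nu_k\in M(K)$ such that $\max_j|\nu_j(f-g)|<1$ implies $|\Phi f(y)-\Phi g(y)|\le\eps$. Put $\nu=\sum_j|\nu_j|$. Then \eqref{control} holds when $\nu(|f-g|)<1$. It holds otherwise too, since its left side is at most $1$.
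\end{proof}

A point has many controls, and an atom of one of them need not be an atom of another. We deal with this by comparing controls at two different functions. Continuity at a second function is also used, for another purpose, in \cite[Theorem 4.1]{KM17} and in \cite{KK26}.

\begin{lemma}\label{we:3}
Let $g\in B^+$ vanish outside an open set $U$, let $x\in K$, and let $y\in L$ satisfy $\Phi g(y)\ge 5\eps$. If some $\eps$-control $\nu$ of $y$ at $0$ has $\nu(U\sm\{x\})\le\eps$, then every $\eps$-control $\nu'$ of $y$ at $g$ has $\nu'(\{x\})\ge 2\eps$.
\end{lemma}

\begin{proof}
Let $W\ni x$ be open. Take $u\in B^+$ vanishing outside $W$ with $u(x)=1$, and put $f=(1-u)g$. Then $f$ vanishes outside $U\sm\{x\}$, so $\Phi f(y)\le\eps+\nu(f)\le 2\eps$. Therefore
\[5\eps\le\Phi g(y)\le\Phi f(y)+\eps+\nu'(ug)\le 3\eps+\nu'(W),\]
and the lemma follows from the regularity of $\nu'$.
\end{proof}

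\section{Closed relations}

Throughout this section $H$ is a nonempty closed subset of $K$. We say that a subset of $H$ is \emph{large} if it has nonempty interior in $H$. The following general lemma will be applied twice.

\begin{lemma}\label{cr:1}
Let $Z$ be compact, let $p:Z\to H$ and $Z\ni z\mapsto\lambda_z\in M^+(K)$ be continuous, and suppose that $p[Z]$ is large. For every $\eta>0$ there are a closed set $Z_1\sub Z$ and an open set $U\sub K$ such that $p[Z_1]$ is large, $p[Z_1]\sub U$, and
\[\lambda_z(U\sm\{p(z)\})\le\eta\quad\mbox{for all } z\in Z_1.\]
\end{lemma}

\begin{proof}
Let $O\sub p[Z]$ be nonempty and open in $H$. By compactness and Zorn's lemma there is a minimal closed $Z_0\sub Z$ with $p[Z_0]=\ol O$. If $W$ is a nonempty open subset of $Z_0$ then, by minimality, the closed set $p[Z_0\sm W]$ does not contain $O$. Hence $p[W]\supseteq O\sm p[Z_0\sm W]$ is large.

Let $s=\sup\{\lambda_z(K\sm\{p(z)\}):z\in Z_0\}$, a finite number. By regularity there are $z_0\in Z_0$, an open set $U\ni p(z_0)$ and $u\in B^+$ vanishing on $U$ such that $\lambda_{z_0}(u)>s-\eta$. Choose a closed neighbourhood $Z_1$ of $z_0$ in $Z_0$ on which $p(z)\in U$ and $\lambda_z(u)>s-\eta$. Then $p[Z_1]$ is large, and for $z\in Z_1$
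\[\lambda_z(U\sm\{p(z)\})\le\lambda_z(K\sm\{p(z)\})-\lambda_z(u)<\eta.\qedhere\]
\end{proof}

\begin{lemma}\label{cr:2}
There are $\eps>0$, $g\in B^+$ and a closed set $R\sub H\times L$ such that
\begin{itemize}
\item[(a)] the projection of $R$ to $H$ is large;
\item[(b)] if $(x,y)\in R$ then $\nu'(\{x\})\ge 2\eps$ for every $\eps$-control $\nu'$ of $y$ at $g$.
\end{itemize}
\end{lemma}

\begin{proof}
For rational $\eps>0$ and natural $n$, let $Z(\eps,n)$ consist of the pairs $(x,m)$, where $x\in H$ and $m$ is a nonnegative Radon measure of mass at most $1$ on $\Gamma(0,\eps,n)$, such that
\begin{equation}\label{seven}
\int\Phi f(y)\dx m(y,\nu)\ge 7\eps
\end{equation}
for every $f\in B^+$ equal to $1$ on a neighbourhood of $x$. A function witnessing that a pair is not in $Z(\eps,n)$ does the same for all nearby pairs, so $Z(\eps,n)$ is compact.

The projections of these sets cover $H$. Indeed, given $x$, take $\mu$ and $\delta$ from Lemma \ref{we:1}(ii) and a rational $0<\eps\le\delta/8$. By Lemma \ref{we:2}, for some $n$ the projection $L_n$ of $\Gamma(0,\eps,n)$ has $\mu(L\sm L_n)<\eps$. If $m$ is a lifting of $\mu|_{L_n}$ to $\Gamma(0,\eps,n)$, then $(x,m)\in Z(\eps,n)$.

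By the Baire theorem we can fix $\eps$ and $n$ such that $Z=Z(\eps,n)$ has a large projection. Write $\Gamma=\Gamma(0,\eps,n)$. For $z=(x,m)\in Z$ put $p(z)=x$ and
\[\lambda_z(f)=\int_\Gamma\nu(f)\dx m(y,\nu),\qquad f\in C(K).\]
The integrand is continuous on $\Gamma$, so $z\mapsto\lambda_z$ is continuous. Take $Z_1$ and $U$ from Lemma \ref{cr:1} for $\eta=\eps^2$. Choose $g\in B^+$ which vanishes outside $U$ and equals $1$ on a neighbourhood of $p[Z_1]$. Let $R$ be the set of those $(x,y)\in H\times L$ for which
\[\Phi g(y)\ge 5\eps\quad\mbox{and}\quad\nu(U\sm\{x\})\le\eps\ \mbox{ for some $\nu$ with }(y,\nu)\in\Gamma.\]
By Lemma \ref{pr:1}(ii), $R$ is the projection of a compact set. By Lemma \ref{we:3} it satisfies (b).

To get (a), let $(x,m)\in Z_1$. Lemma \ref{pr:1}(iii) gives $\int\nu(U\sm\{x\})\dx m\le\eps^2$. Hence the set of $(y,\nu)\in\Gamma$ with $\nu(U\sm\{x\})>\eps$ has $m$-measure at most $\eps$. If $\Phi g(y)<5\eps$ held everywhere outside that set, we would have $\int\Phi g(y)\dx m\le 6\eps$, contrary to \eqref{seven}. So the projection of $R$ contains $p[Z_1]$.
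\end{proof}

\begin{theorem}\label{cr:3}
Some large closed subset of $H$ belongs to $\ci(L)$.
\end{theorem}

\begin{proof}
Take $\eps$, $g$ and $R$ from Lemma \ref{cr:2} and consider the compact sets
\[Z(n)=\{(x,y,\nu):(x,y)\in R,\ (y,\nu)\in\Gamma(g,\eps,n)\}.\]
Let $p$ denote the first coordinate. By Lemma \ref{we:2} the sets $p[Z(n)]$ cover the projection of $R$, so one of them is large by the Baire theorem. Apply Lemma \ref{cr:1} to this $Z(n)$, with $\lambda_{(x,y,\nu)}=\nu$ and $\eta=\eps$. We obtain a compact $Z'\sub Z(n)$ and an open $U'\supseteq p[Z']$ such that $p[Z']$ is large and $\nu(U'\sm\{x\})\le\eps$ for all $(x,y,\nu)\in Z'$.

Suppose that $(x_1,y,\nu_1)$ and $(x_2,y,\nu_2)$ are in $Z'$. Since $(x_2,y)\in R$ and $\nu_1$ is an $\eps$-control of $y$ at $g$, we have $\nu_1(\{x_2\})\ge 2\eps$. But $x_2\in U'$ and $\nu_1(U'\sm\{x_1\})\le\eps$, so $x_1=x_2$. Lemma \ref{pr:2}, applied to the projection of $Z'$ to $K\times L$, shows that $p[Z']\in\ci(L)$.
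\end{proof}

\section{Isomorphic embeddings}

We turn to a linear operator $T:C(K)\to C(L)$ satisfying
\[\|f\|\le\|Tf\|\le D\|f\|\quad\mbox{for all } f\in C(K).\]
As in \cite{Ca67,Ja84,Pl15}, we study the measures $\nu_y=T^*\delta_y$ together with the measures on $L$ which represent points of $K$. The set
\[\Lambda=\{(x,\mu)\in K\times M_1(L):T^*\mu=\delta_x\}\]
is compact, and each of its sections $\Lambda_x$ is nonempty by the Hahn--Banach theorem. For $\mu\in M_1(L)$ define $\lambda_\mu\in M^+(K)$ by
\[\lambda_\mu(f)=\int_L|\nu_y|(f)\dx|\mu|(y).\]
Using Lemma \ref{pr:1}(i) on $K$ and then on $L$, we see that $\mu\mapsto\lambda_\mu(f)$ is lsc for $f\in B^+$. Clearly $\lambda_\mu(K)\le D$. If $\mu\in\Lambda_x$ then $\lambda_\mu(f)\ge|\mu(Tf)|=f(x)$ for $f\in B^+$, so $\lambda_\mu(\{x\})\ge 1$. Thus the function
\[\rho(x)=\inf\{\lambda_\mu(K\sm\{x\}):\mu\in\Lambda_x\}\]
satisfies $0\le\rho\le D-1$.

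\begin{lemma}\label{ie:1}
Let $N\sub U\sub K$, where $N$ is closed and $U$ is open, and let $\eta>0$. Suppose that for every $x\in N$ there is $\mu\in\Lambda_x$ with $\lambda_\mu(U\sm\{x\})\le 1-\eta$. Then $N\in\ci(L)$.
\end{lemma}

\begin{proof}
Let $\FF_x$ be the set of $f\in B$ which vanish outside $U$ and equal $1$ near $x$. For $e=\pm1$ put
\[R_e=\{(x,y)\in N\times L:e\,Tf(y)\ge\eta\mbox{ for all } f\in\FF_x\}.\]
These sets are closed, because a member of $\FF_x$ lies in $\FF_{x'}$ for all $x'$ near $x$.

Let $x\in N$ and take $\mu$ as in the assumption. By Lemma \ref{pr:1}(iii),
\[\int_L\big(|\nu_y|(\{x\})-|\nu_y|(U\sm\{x\})\big)\dx|\mu|=\lambda_\mu(\{x\})-\lambda_\mu(U\sm\{x\})\ge\eta.\]
As $\|\mu\|\le1$, the integrand is at least $\eta$ at some $y$. Then $(x,y)\in R_e$, where $e$ is the sign of $\nu_y(\{x\})$. Hence $R_1\cup R_{-1}$ projects onto $N$.

Suppose that $(x,y)\in R_e$ and $(x',y)\in R_{e'}$ with $x\ne x'$. Take $f\in B$ vanishing outside $U$, equal to $e$ near $x$ and to $-e'$ near $x'$. From $ef\in\FF_x$ we get $Tf(y)\ge\eta$, and from $-e'f\in\FF_{x'}$ we get $Tf(y)\le-\eta$. This is impossible, so Lemma \ref{pr:2} applies to $R_1\cup R_{-1}$.
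\end{proof}

\begin{lemma}\label{ie:2}
For every $k\ge0$ we have $\rho\le D-1-k$ on $K^{[k]}$.
\end{lemma}

\begin{proof}
By induction, it is enough to show that if $\rho\le c$ on a closed set $H$ then $\rho\le c-1$ on $H^{[1]}$. Let $x_0\in H$ satisfy $\rho(x_0)>c-1$, and choose $\eta>0$ with $t=c-1+2\eta<\rho(x_0)$.

As $u$ runs through the members of $B^+$ vanishing near $x_0$, the open sets $\{\mu:\lambda_\mu(u)>t\}$ form an upward directed cover of the compact set $\Lambda_{x_0}$. So a single such $u$ satisfies $\lambda_\mu(u)>t$ for all $\mu\in\Lambda_{x_0}$. The compact set $\{(x,\mu)\in\Lambda:\lambda_\mu(u)\le t\}$ then has a projection missing $x_0$. Hence there is an open $U\ni x_0$ such that $u=0$ on $U$ and $\lambda_\mu(u)>t$ whenever $x\in U$ and $\mu\in\Lambda_x$.

For $x\in U\cap H$ pick $\mu\in\Lambda_x$ with $\lambda_\mu(K\sm\{x\})<c+\eta$. Then
\[\lambda_\mu(U\sm\{x\})\le\lambda_\mu(K\sm\{x\})-\lambda_\mu(u)<1-\eta.\]
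By Lemma \ref{ie:1}, every compact subset of $U\cap H$ is in $\ci(L)$. Therefore $x_0\notin H^{[1]}$.
\end{proof}

\section{An example}

Fix $n\ge2$ and put $r=n-1$. We construct compact spaces $X$ and $L$ such that $X^{[r]}\ne\emptyset$ and $C(X)$ embeds into $C(L)$ with distortion $n$. The operator takes sums and differences over the two sheets of a double cover, an idea going back to Cohen \cite{Co75}, and does so $r$ times. To restrict the maps from subsets of $L$ to $X$, we mark the parts of $X$ with mutually incomparable spaces.

For $A\sub(0,1)$, let $I_A$ be the ordered space obtained from $[0,1]$ by replacing each $a\in A$ with two consecutive points $a^-<a^+$. It is compact and separable and has no isolated points. Let $\pi:I_A\to[0,1]$ be the natural map. The next proof starts with a classical diagonal argument, cf.\ Sierpi\'nski \cite{Si50}.

\begin{lemma}\label{ex:1}
There is a countably infinite family of spaces $I_A$, called markers, none of which is covered by countably many continuous images of metrizable compacta and of closed subspaces of the other markers.
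\end{lemma}

\begin{proof}
List the monotone functions $[0,1]\to[0,1]$ as $\psi_\zeta$, $\zeta<\con$. Choose inductively $a_\xi\in(0,1)$, $\xi<\con$, different from all $a_\beta$ and $\psi_\zeta(a_\beta)$ with $\beta,\zeta<\xi$. Let $\psi$ be a monotone bijection between two disjoint subsets of $\{a_\xi:\xi<\con\}$. Then $\psi$ and $\psi^{-1}$ extend to some $\psi_\zeta$ and $\psi_{\zeta'}$, and $\psi(a_\beta)=a_\xi$ forces $\max(\beta,\xi)\le\max(\zeta,\zeta')$. So the domain of $\psi$ has fewer than $\con$ points.

Divide $\{a_\xi:\xi<\con\}$ into a sequence of disjoint sets of size $\con$, and take the corresponding spaces as the markers. Let $I_A$ and $I_{A'}$ be different markers. Let $h:F\to I_A$ be continuous, where $F$ is a metrizable compactum or a closed subspace of $I_{A'}$. As $\con$ has uncountable cofinality, it suffices to show that $E=\{a\in A:a^-\in h[F]\}$ has fewer than $\con$ points.

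The sets $P_a=\{u\in F:h(u)\le a^-\}$, $a\in E$, are clopen in $F$ and strictly increase with $a$. If $F$ is metrizable, this makes $E$ countable.

Let $F\sub I_{A'}$. Call a pair $u<v$ of consecutive points of $F$ a jump, and call it exceptional if $\pi(u)\ne\pi(v)$ or $\pi h(u)\ne\pi h(v)$. There are only countably many exceptional jumps, since a continuous real function on $F$ changes by more than a given $\eps>0$ at only finitely many jumps. A clopen subset of $F$ is determined, up to complement, by the finite set of jumps which it separates. Hence for all but countably many $a\in E$ the set $P_a$ separates a jump which is not exceptional. This jump is $b^-<b^+$ for some $b=b(a)\in A'$, and $\pi h(b^-)=\pi h(b^+)=a$. In particular, $a\mapsto b(a)$ is one-to-one.

For each such $a$ there is an open interval $J\ni b$ with rational ends such that, within $F\cap\pi^{-1}[J]$, the set $P_a$ coincides with $\{u\le b^-\}$ or with $\{u\ge b^+\}$. If $\card E=\con$, then the interval and the alternative are the same for $\con$ many $a$. On the set of these $a$ the function $b(a)$ is monotone, because $P_a$ increases. This contradicts the first paragraph.
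\end{proof}

We use the following operation. Let a finite group $G$ act on a separable compact space $Y$, and let $(y_i)$ be a sequence which visits each nonempty open subset of $Y$ infinitely often. Given compact spaces $W_i$, let $W$ be the one-point compactification of their disjoint sum, and put
\[Y\langle W_i\rangle_i=(Y\times\{\infty\})\cup\bigcup_i(Gy_i\times W_i)\sub Y\times W.\]
This space is compact, and $G$ acts on it through the first coordinate. We identify $Y$ with $Y\times\{\infty\}$. If $Y$ and all $W_i$ are separable and have no isolated points, the same is true of the new space.

Index the markers as $I_{k,i,j}$, where $1\le k\le r$ and $i,j\in\mathbb N$. Let $S$ be the sphere of dimension $n2^r$ with the antipodal action, and fix a sequence $(s_j)$ in $S$ as above. Each space $S_{k,i}=S\langle I_{k,i,j}\rangle_j$ carries an involution extending the antipodal map. Define
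\[X_0=[0,1],\qquad X_k=X_{k-1}\langle S_{k,i}\rangle_i\quad(1\le k\le r),\qquad X=X_r,\]
together with commuting involutions $\sigma_1,\dots,\sigma_k$ of $X_k$, as follows. The group used to form $X_k$ is the one generated by $\sigma_1,\dots,\sigma_{k-1}$, and these act on $X_k$ through the first coordinate. The new involution $\sigma_k$ acts on the second coordinate by the involutions of the spaces $S_{k,i}$, and fixes $X_{k-1}$ pointwise.

Let $G_l$ be the group of homeomorphisms of $X$ generated by $\sigma_{l+1},\dots,\sigma_r$, and let $G=G_0$. Thus $\card G=2^r$ and $G_r$ is trivial. The space $X$ is the union of countably many compact \emph{blocks}: the interval $X_0$, copies of $S$, and copies of markers. The group $G$ permutes the copies of each marker transitively.

Put $L_0=X/G$. For $1\le l\le r$, let $L_l$ be the space $X/G_l$ with the set of fixed points of $\sigma_l$ collapsed to one point $*_l$. Then $\sigma_l$ induces an involution of $L_l$, so we may speak of even and odd functions on $L_l$. Let $L$ be the disjoint sum of $L_0,\dots,L_r$. The quotient maps $q_l:X\to L_l$ satisfy
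\begin{equation}\label{quot}
q_l\circ\sigma_k=q_l\ \mbox{ for } l<k,\qquad q_l[X_{l-1}]=\{*_l\}\ \mbox{ for } l\ge1.
\end{equation}

\begin{lemma}\label{ex:2}
There is an embedding $C(X)\to C(L)$ of distortion at most $n$. Moreover, for some compact $K\supseteq X$ there is an isomorphism of $C(K)$ onto $C(L)$ of distortion less than $n+1$.
\end{lemma}

\begin{proof}
For $f\in C(X)$, let $\Pi_lf$ be the average of $f$ over $G_l$. Put $f_0=\Pi_0f$ and
\[f_l=\Pi_lf-\Pi_{l-1}f=\tfrac12\big(\Pi_lf-(\Pi_lf)\circ\sigma_l\big),\qquad 1\le l\le r.\]
Then $\|f_l\|\le\|f\|$ and $f=f_0+\dots+f_r$. We may regard $f_0$ as a function on $L_0$. For $l\ge1$ the function $f_l$ is $G_l$-invariant and changes sign under $\sigma_l$, so it is an odd function on $L_l$. Thus $Tf=(f_0,\dots,f_r)$ defines an operator into $C(L)$ with $\|f\|/n\le\|Tf\|\le\|f\|$.

The range of $T$ consists of all $(g_0,\dots,g_r)$ with $g_1,\dots,g_r$ odd. Indeed, $\Pi_k(g_l\circ q_l)$ equals $g_l\circ q_l$ for $k\ge l$ and $0$ for $k<l$, so such a tuple is the image of $\sum_lg_l\circ q_l$.

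Let $K$ be the disjoint sum of $X$ and the spaces $L_l/\sigma_l$, $1\le l\le r$. An element of $C(K)$ is a tuple $(f,e_1,\dots,e_r)$, where $f\in C(X)$ and $e_l\in C(L_l)$ is even. Choose $a$ with $\frac{n-1}{n}<a<\frac{n}{n+1}$, and send this tuple to
\[\big(f_0,\ af_1+(1-a)e_1,\ \dots,\ af_r+(1-a)e_r\big).\]
This operator has norm at most $1$. Taking odd and even parts, we see that it is a bijection onto $C(L)$ and that its inverse has norm at most $\max(1+r/a,\,1/(1-a))<n+1$.
\end{proof}

We need the Lusternik--Schnirelmann theorem: if the $d$-dimensional sphere is covered by at most $d+1$ closed sets, then one of them contains two antipodal points; see \cite[Theorem 2.1.1]{Ma03}.

\begin{lemma}\label{ex:3}
For $1\le k\le r$ we have $X_{k-1}\sub X_k^{[1]}$. Consequently, $X^{[r]}\supseteq X_0$.
\end{lemma}

\begin{proof}
Suppose that a continuous map $h$ takes a closed set $F\sub L$ onto a neighbourhood in $X_k$ of a point of $X_{k-1}$. Let $(z_i)$ be the sequence in $X_{k-1}$ used to form $X_k$. There are a nonempty open $O\sub X_{k-1}$ and $i_0$ such that $\{z_i\}\times S_{k,i}\sub h[F]$ for all $i$ in
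\[N=\{i\ge i_0:z_i\in O\}.\]
Fix $i\in N$. For $0\le l\le r$ and $\gamma\in G$ consider the closed set
\[E_{l,\gamma}=\{s\in S:q_l\gamma(z_i,s)\in F\mbox{ and } hq_l\gamma(z_i,s)=(z_i,s)\}.\]

We first check that these sets cover $S$. The block $Q_j=\{z_i\}\times\{s_j\}\times I_{k,i,j}$ is covered by the images under $hq_l$ of the compact sets $Q\cap q_l^{-1}h^{-1}[Q_j]$, where $l\le r$ and $Q$ runs through all blocks. By Lemma \ref{ex:1}, one of these sets is nonempty with $Q$ a copy of $I_{k,i,j}$. So there are $l_j\le r$, $\gamma_j\in G$ and $u_j\in Q_j$ such that
\[q_{l_j}\gamma_j(u_j)\in F\quad\mbox{and}\quad hq_{l_j}\gamma_j(u_j)\in Q_j.\]
Given $s\in S$, pass to a subsequence along which $s_j\to s$ and $(l_j,\gamma_j)$ has a constant value $(l,\gamma)$. Along it, any points chosen from the sets $Q_j$ converge to $(z_i,s)$. By continuity, $s\in E_{l,\gamma}$.

There are $n2^r$ pairs $(l,\gamma)$, so some $E_{l,\gamma}$ contains antipodal points $t_i$ and $-t_i$. Put $v_i=\gamma(z_i,t_i)$. Then $\sigma_kv_i=\gamma(z_i,-t_i)$, and $q_l(v_i)\ne q_l(\sigma_kv_i)$ because $h$ separates these two points. The first part of \eqref{quot} excludes $l<k$, and the second excludes $l>k$. Hence $l=k$.

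For every $i\in N$ we have now found a point $v_i\in Gz_i\times S_{k,i}$ with $q_k(v_i)\in F$ and $hq_k(v_i)=(z_i,t_i)$. All cluster points of $(v_i)_{i\in N}$ lie in $X_{k-1}$, so $q_k(v_i)\to *_k$. As $F$ is closed and $h$ is continuous, the sequence $(z_i)_{i\in N}$ converges. But every point of $O$ is a cluster point of this sequence, and $O$ is infinite. This contradiction proves the first assertion. The second follows by monotonicity and induction.
\end{proof}

\section{Results}

We can now answer Problem \ref{in:1}. As usual, a $\pi$-base is a family of nonempty open sets such that every nonempty open set contains one of them.

\begin{theorem}\label{re:1}
Let $K$ and $L$ be compact spaces. Suppose that the unit ball of $C(K)$, with the weak or the pointwise topology, is homeomorphic to a subset of $C(L)$, with the weak or the pointwise topology. Then every closed subspace of $K$ has a $\pi$-base of sets whose closures are continuous images of closed subspaces of $L$.
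\end{theorem}

\begin{proof}
Let $O$ be a nonempty open subset of a closed subspace $K_0$ of $K$. Theorem \ref{cr:3}, applied to $H=\ol O$, gives a nonempty set $V$, open in $H$, with $\ol V\in\ci(L)$. Then $V\cap O$ is nonempty and open in $K_0$, and its closure is in $\ci(L)$.
\end{proof}

For linear embeddings the number of layers is determined exactly.

\begin{theorem}\label{re:2}
Let $n\ge1$.
\begin{itemize}
\item[(a)] If $T:C(K)\to C(L)$ is an isomorphic embedding with $\|T\|\|T^{-1}\|<n+1$, then $K^{[n-1]}\in\ci(L)$. In particular, $K^{[n]}=\emptyset$.
\item[(b)] There are $K$ and $L$ with $K^{[n-1]}\ne\emptyset$ such that $C(K)$ embeds into $C(L)$ with distortion exactly $n$.
\item[(c)] There are $K$ and $L$ with $K^{[n-1]}\ne\emptyset$ and an isomorphism of $C(K)$ onto $C(L)$ of distortion less than $n+1$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), normalize $T$ as in section 5, with $D<n+1$. By Lemma \ref{ie:2} we have $\rho\le D-n<1$ on $K^{[n-1]}$. So Lemma \ref{ie:1} applies with $N=K^{[n-1]}$, $U=K$ and $\eta=(n+1-D)/2$.

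For $n=1$, parts (b) and (c) hold with $K=L$. For $n\ge2$ they follow from Lemmas \ref{ex:2} and \ref{ex:3}; the distortion in (b) cannot be less than $n$, by (a).
\end{proof}

Thus the logarithmic bound of \cite{Pl13} depends on positivity. Part (b) also shows that the $\pi$-base of Theorem \ref{re:1} cannot be improved to a base, already at distortion $2$.

The next two corollaries extend \cite[Corollaries 6.2 and 6.3]{Pl15}, and are deduced in the same way.

\begin{corollary}\label{re:3}
For an infinite cardinal $\kappa$ and a compact space $L$ the following are equivalent:
\begin{itemize}
\item[(i)] the unit ball of $C([0,1]^\kappa)$ has a weak embedding into $C(L)$;
\item[(ii)] $[0,1]^\kappa$ is a continuous image of $L$;
\item[(iii)] $C([0,1]^\kappa)$ is linearly isometric to a subspace of $C(L)$.
\end{itemize}
\end{corollary}

\begin{proof}
Only the implication from (i) to (ii) needs a proof. The cube embeds into each of its nonempty open subsets, so it belongs to $\ci(L)$ by Theorem \ref{re:1}. Extend the resulting surjection to $L$ coordinate by coordinate.
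\end{proof}

\begin{corollary}\label{re:4}
Suppose that $K$ is homogeneous and the unit ball of $C(K)$ has a weak embedding into $C(L)$. Then $K$ is a finite union of members of $\ci(L)$. In particular, if $L$ is Corson compact then so is $K$.
\end{corollary}

\begin{proof}
By Theorem \ref{re:1} some point of $K$, and hence every point, has a neighbourhood in $\ci(L)$. Finitely many of these cover $K$. Corson compactness passes to closed subspaces, finite sums and continuous images.
\end{proof}

Cengiz \cite{Ce78} proved that isomorphisms of $C(K)$ spaces preserve the cardinality of $K$. Linearity is not needed here either.

\begin{corollary}\label{re:5}
Suppose that $L$ has infinite weight $\kappa$ and the unit ball of $C(K)$ has a weak embedding into $C(L)$. Then $K$ is a union of at most $\kappa$ members of $\ci(L)$, and $\card K\le\card L$.
\end{corollary}

\begin{proof}
Every subset of $C(L)$ has norm density at most $\kappa$. So $B$ has a pointwise dense subset of size at most $\kappa$. This subset separates the points of $K$, hence $K$ has a base of size at most $\kappa$.

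Let $U$ be the union of those basic sets which can be covered by $\kappa$ subsets of $K$ belonging to $\ci(L)$. Then $U$ can be so covered as well. If $U\ne K$, Theorem \ref{re:1} gives a basic set $V$ such that $V\sm U$ is nonempty and has closure in $\ci(L)$. But then $V\sub U$ by the definition of $U$, which is absurd. Thus $U=K$. The last assertion follows because $\kappa\le\card L$ for compact $L$.
\end{proof}

The hypothesis of Theorem \ref{re:1} is strictly weaker than the existence of an isomorphic embedding, and it does not give finitely many layers. Take $K=[0,\omega^\omega]$, enumerated as $\{x_i:i\in\mathbb N\}$, and $L=[0,\omega]$. The weak and pointwise topologies agree on $B$, and $f\mapsto(2^{-i}f(x_i))_i\in c_0\sub C(L)$ is a weak embedding. A member of $\ci(L)$ has at most one nonisolated point, so $K^{[n]}$ contains the $2n$-th Cantor--Bendixson derivative of $K$ and is never empty. On the other hand, Theorem \ref{re:1} has no analogue for bi-Lipschitz embeddings, since $C[0,1]$ has such an embedding into $c_0$ by Aharoni's theorem \cite{Ah74}.

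Two points are left open. For surjective isomorphisms and $n\ge2$, Theorem \ref{re:2} only places the infimum of the distortions producing $n$ layers in the interval $[n,n+1)$. For weak embeddings, we have not decided whether $K$ must be a countable union of closed sets having finitely many layers each.

\end{document}
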